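\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Interpolation for normal scrolls of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

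\begin{document}

\begin{abstract}
We solve the problem of interpolation through general points for linearly normal nonspecial ruled surfaces of any positive genus $g$. There is such a surface through $m$ general points of $\PP^{n-1}$ if and only if $m(n-3) \le n^2 + 7(g-1)$, with no exceptions. For scrolls of dimension $r \ge 3$ we prove the corresponding statement whenever the codimensions of the scroll and of its Gale dual are both at least $8r^3$, or one of them is at most $1$. The proof reduces the question to the study of a secant variety attached to an elementary transformation of a bundle over $\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Through $n+2$ general points of $\PP^{n-1}$ there passes a rational normal curve. This is the largest number allowed by a count of parameters: the members of a family of dimension $\delta$ of subvarieties of codimension $a$ can pass through at most $\lfloor \delta/a \rfloor$ general points. The \textsl{interpolation problem} asks, for a given family, whether this bound is attained. It was solved for nonspecial curves by Atanasov, Larson and Yang \cite{ALY}, and for all Brill--Noether curves by Larson and Vogt \cite{LV}.

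In higher dimension, the first family to consider is that of the scrolls. Rational normal scrolls were treated in \cite{CRV}, \cite{EP} and \cite{Cos}, and finally in all cases by Landesman \cite{La}; see also \cite{Ran} for rational scrolls containing given rulings. Landesman and Patel \cite{LP} settled the problem for points on del Pezzo surfaces, and asked about surfaces of degree $n$ in $\PP^{n-1}$ \cite[Question 4]{LP}. These include the elliptic normal scrolls. Linearly normal nonspecial ruled surfaces of arbitrary genus, and their Hilbert scheme, were studied in \cite{CCFM}. To our knowledge, the interpolation problem for them has remained open in every positive genus.

The present article gives a complete answer for these surfaces. We show in Theorem \ref{surfaces} that for $g \ge 1$ and $n \ge 4$, a linearly normal nonspecial ruled surface of genus $g$ in $\PP^{n-1}$ can be passed through exactly
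\[ \left\lfloor \frac{n^2 + 7(g-1)}{n-3} \right\rfloor \]
general points, which is the expected number. In contrast with the case of curves, there are no exceptions. Theorem \ref{higher} gives the expected number for scrolls of any dimension $r \ge 3$, outside an explicit range which is left open (Remark \ref{open}). In codimension at least $8r^3$, it determines the answer up to an error independent of the degree and the genus.

In {\S} \ref{gale} we use the elementary transformation determined by a set of points on a scroll to exhibit a symmetry of the problem, following \cite{EP}. In {\S} \ref{cone} we place the points on a rational normal scroll, and attach $g$ Segre varieties which miss all of them. Each resulting scroll has first order deformations which move the points in only a few new directions. However, all these directions lie in the tangent cone to the locus of configurations contained in a scroll of genus $g$. As the Segre varieties vary, the directions sweep out a $g$th secant variety, and it is enough to show that this fills its ambient space. This is a question about matrices of polynomials in two variables. We split it into scalar problems in {\S} \ref{scalar}, and prove the main theorems in {\S} \ref{main}.

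\subsection*{Notation} We work over $\CC$, and $\PP W$ denotes the space of lines in $W$. We always assume $r \ge 2$ and $g \ge 1$. For matrices of the same size we write $\langle A, B \rangle = \sum A_{ij} B_{ij}$. For a real number $t$ we set $[t]_+ = \max(t, 0)$.

\section{Normal scrolls and elementary transformations} \label{gale}

Let $V$ be a vector space of dimension $n \ge r+1$, and $G$ the Grassmannian of quotients of $V$ of dimension $r$.

\begin{definition}
Let $C$ be a smooth projective curve of genus $g$, and $E \to C$ a globally generated bundle of rank $r$ with $H^1(E) = 0$, equipped with an isomorphism $V \cong H^0(E)$. The image of $\PP E^* \to \PP V^*$ is called a \textsl{normal scroll} of dimension $r$ and genus $g$.
\end{definition}

Thus $\deg E = n + r(g-1)$. We write $f \colon C \to G$ for the associated map, and $S$ for the kernel of $V \otimes \cO_C \to E$. The differential of $f$ at $x$ is the element $v \mapsto v'(x)$ of $\Hom(S_x, E_x)$. A tangent vector $\phi \in \Hom(S_x, E_x)$ to $G$ moves a point $\xi \in E_x^*$ in the direction $\pm\, \xi \circ \phi \in S_x^* = V^*/E_x^*$. We recall a standard estimate.

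\begin{lemma} \label{petri}
In the stack of bundles over $C$, a locus on which $h^0$ and $h^1$ are constant and both nonzero has codimension at least $\max(h^0, h^1)$. Hence a general bundle $E$ satisfies $h^0(E) \cdot h^1(E) = 0$, and is globally generated if $\chi(E) \ge r+1$.
\end{lemma}

\begin{proof}
Tangent vectors to the locus annihilate the image of the Petri map $H^0(E) \otimes H^0(K_C \otimes E^*) \to H^0(K_C \otimes \End E)$, which is injective on each factor. If $\chi(E) \ge r+1$ and $E$ is not generated at $x$, then $h^1(E(-x)) \ge 1$ and $h^0(E(-x)) \ge 2$. For each $x$ this has codimension at least two.
\end{proof}

The stack of pairs $(C, E)$ of given genus, rank and degree is smooth and irreducible. Normal scrolls are therefore parametrised by a nonempty irreducible stack $\cM$ of dimension
\[ \delta \ = \ n^2 + (r^2+3)(g-1) . \]
We write
\[ n \ = \ a + r + 1, \qquad n' \ = \ b + r + 1 \qquad \hbox{and} \qquad m \ = \ n + n' , \]
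so that $a$ is the codimension of the scroll. For $a, b \ge 0$, let $I(a,b)$ be the statement that $m$ general points of $\PP^{n-1}$ lie on a normal scroll of dimension $r$ and genus $g$. The necessary condition $ma \le \delta$ becomes
\begin{equation} ab \ \le \ (r^2+3) g + 2r - 2 . \label{expected} \end{equation}
The symmetry of this inequality is explained by the Goppa duality of Eisenbud and Popescu \cite[{\S} 3]{EP}, who used it in the same way in genus zero. We give the argument, as the construction will be needed later.

Let $t_1, \ldots, t_m$ be distinct points of $C$, and $\xi_i \in E_{t_i}^*$ nonzero. These define a finite subscheme $Z$ of $\PP E^*$, and thereby an elementary transformation (see \cite[{\S} 2]{Hit})
\begin{equation} 0 \ \to \ K_C \otimes E^* \ \to \ E' \ \to \ \textstyle\bigoplus_i \CC_{t_i} \ \to \ 0 . \label{elm} \end{equation}
Here $E'$ is the sheaf of rational sections of $K_C \otimes E^*$ whose only poles are simple ones at the $t_i$, with residue in $\CC \xi_i$. Writing this residue as $\xi_i'(\cdot)\, \xi_i$ defines a covector $\xi_i'$ of $E'$ at $t_i$. Note that $\chi(E') = m - n = n'$.

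\begin{proposition} \label{symmetry}
The statements $I(a,b)$ and $I(b,a)$ are equivalent. They imply $I(a', b')$ for all $a' \le a$ and $b' \le b$.
\end{proposition}

\begin{proof}
Let $\cP_n$ be the irreducible stack of data $(C, E, t_i, \xi_i)$ with $\chi(E) = n$. The construction above is an involution, and gives an isomorphism $\cP_n \cong \cP_{n'}$. Thus at a general point, both $E$ and $E'$ are nonspecial and globally generated. The evaluation maps
\[ (\xi_i) \colon H^0(E) \to \CC^m \qquad \hbox{and} \qquad (\xi'_i) \colon H^0(E') \to \CC^m \]
have kernels $H^1(E')^*$ and $H^1(E)^*$, so they are injective. By the residue theorem, their images are orthogonal complements. Now $I(a,b)$ says that the first image is a general point of $\Gr(n, m)$, and $I(b,a)$ that the second is a general point of $\Gr(n', m)$. The last assertion follows, since $I(a,b)$ clearly implies $I(a, b-1)$.
\end{proof}

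\begin{proposition} \label{small}
If $\min(a,b) \le 1$, then (\ref{expected}) implies $I(a,b)$.
\end{proposition}

\begin{proof}
By symmetry we may assume $a \le 1$. If $a = 0$, the scroll is the whole of $\PP^{n-1}$. If $a = 1$, the scrolls are hypersurfaces, and a $\delta$-dimensional family of distinct hypersurfaces has a member through $\delta$ general points. So we must show that the map sending a point of $\cM$ to its hypersurface is generically finite.

Let $E$ and $x \in C$ be general. We have $\chi(E(-x-y)) = 2 - r \le 0$ for all $y$. By Lemma \ref{petri} we obtain $h^0(E(-2x)) = 0$, and $h^0(E(-x-y)) \le 1$ for all $y$. As $S$ has rank two, this means that $df_x \colon S_x \to E_x$ has rank two and that $f$ is birational onto its image.

Consider a family of such maps along which the hypersurface is constant, with tangent vector $\phi \in \Hom(S_x, E_x)$ at $x$. Then $\xi \circ \phi$ is proportional to $\xi \circ df_x$ for general $\xi \in E_x^*$. Since $df_x$ has rank two, $\phi$ is a multiple of $df_x$. So the curve $f(C) \subset G$ is constant in the family, and hence so is its normalisation $f$.
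\end{proof}

\section{Tangent cones and secant varieties} \label{cone}

In this section and the next, we assume $a, b \ge r$. Choose balanced partitions
\[ a + 1 \ = \ \alpha_1 + \cdots + \alpha_r \qquad \hbox{and} \qquad b + 1 \ = \ \beta_1 + \cdots + \beta_r , \]
both in decreasing order. All parts are positive, and $\alpha_1 \ge 2$. Let $\Lambda(\alpha, \beta)$ be the span of the monomials $x^i y^j$ with $0 \le i < \alpha$ and $0 \le j < \beta$.

Let $M(t)$ be an $r \times r$ matrix of polynomials with $\deg M_{ij} \le \alpha_i + \beta_j + 2$, and let $B = \det(M) \cdot (M^{-1})^T$ be its matrix of cofactors. We denote by $\cK$ the space of $r \times r$ matrices $\Psi(x,y)$ such that $\Psi_{ij} \in \Lambda(\alpha_i, \beta_j)$ and
\begin{equation} \langle B(t), \Psi(t,t) \rangle \ = \ 0 \quad \hbox{for all } t . \label{diag} \end{equation}
Given $x_\nu, y_\nu \in \CC$ and nonzero matrices $\Gamma_\nu$ and $\Gamma'_\nu$ for $1 \le \nu \le g$, consider the conditions
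\begin{equation} \begin{gathered}
\Psi(x_\nu, y_\nu) = 0, \qquad \langle \Gamma'_\nu, \Psi(y_\nu, x_\nu) \rangle = 0, \\
\langle \Gamma_\nu, \partial_x \Psi(x_\nu, y_\nu) \rangle \ = \ \langle \Gamma_\nu, \partial_y \Psi(x_\nu, y_\nu) \rangle \ = \ 0 .
\end{gathered} \label{handle} \end{equation}
There are $r^2 + 3$ of these for each $\nu$. We call the data $(M, x_\nu, y_\nu, \Gamma_\nu, \Gamma'_\nu)$ \textsl{regular} if $\det M$ has $m$ simple zeros in $\CC$, the $x_\nu$ and $y_\nu$ are $2g$ distinct points different from these zeros, each $\Gamma_\nu$ is invertible, and up to scalar
\begin{equation} \Gamma'_\nu \ = \ B(y_\nu) \, \Gamma_\nu^{-1} B(x_\nu) . \label{prime} \end{equation}
The condition on $\det M$ holds for general $M$, as one sees from diagonal matrices, because $\sum (\alpha_i + \beta_i + 2) = m$.

\begin{theorem} \label{reduction}
Suppose that for some regular data, the only $\Psi \in \cK$ satisfying (\ref{handle}) is zero. Then $I(a,b)$ holds.
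\end{theorem}

The proof will take up the rest of the section. We first interpret $\cK^*$ as a space of normal directions at a configuration lying on a rational scroll. We then compute the directions which are gained by attaching Segre varieties.

\subsection{Points on a rational normal scroll}

Over $\PP^1$, set $E = \bigoplus \cO(\alpha_i)$ and $E' = \bigoplus \cO(\beta_j)$. Identify $V$ with $H^0(E)$. We obtain a smooth rational normal scroll $X \subset \PP V^*$ and an embedding $f_0 \colon \PP^1 \to G$, with normal bundle $\cN_0 = \Hom(S,E)/T_{\PP^1}$. The map $M^T \colon K \otimes E^* \to E'$ has the form (\ref{elm}), where the $t_i$ are the zeros of $\det M$. It therefore determines points $z_i = [\xi_i]$ of $X$. We regard $Z = (z_1, \ldots, z_m)$ as a point of $(\PP V^*)^m$.

Let $T$ be the tangent space to $(\PP V^*)^m$ at $Z$. Let $T_0 \subseteq T$ be the subspace obtained by deforming $f_0$ and moving the points along the scroll. In other words,
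\[ T / T_0 \ = \ \mathrm{Coker} \left( H^0(\cN_0) \to \textstyle\bigoplus_i \cN_{X, z_i} \right) , \]
where $\cN_X$ is the normal bundle of $X$ in $\PP V^*$.

\begin{lemma} \label{conormal}
There is an isomorphism $(T/T_0)^* \cong \cK$.
\end{lemma}

\begin{proof}
The conormal space to $X$ at $z_i$ is $\{ v \in S_{t_i} : \xi_i(v'(t_i)) = 0 \}$. A collection $(v_i)$ of conormal vectors annihilates $T_0$ if and only if $\sum \xi_i(\phi(v_i)) = 0$ for all $\phi \in H^0(\Hom(S,E))$. By Serre duality, this means that the $v_i \otimes \xi_i$ are the residues of a section $\Phi$ of $S \otimes E'$. This section is unique, as $H^0(K \otimes S \otimes E^*) = 0$. The contraction of $\Phi$ with $df_0$ is a section of $K^2(\sum t_i)$. The conditions $\xi_i(v_i'(t_i)) = 0$ say that it is regular; that is, zero.

Now $S \cong H^0(E(-1)) \otimes \cO(-1)$, where $u \in H^0(E(-1))$ corresponds to the element $(t-y) u(t)$ of $S_y$. So $\Phi$ is an element of $H^0(E(-1)) \otimes H^0(E'(-1))$, which is a matrix $\Psi(x,y)$ with $\Psi_{ij} \in \Lambda(\alpha_i, \beta_j)$. In these terms, $df_0$ at $y$ is the map $u \mapsto u(y)$, and the pairing between $E$ and $E'$ has matrix $B \, dt / \det M$. Thus the vanishing of the contraction is exactly (\ref{diag}).
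\end{proof}

\subsection{Attaching Segre varieties}

Let $x \ne y$ be points of $\CC$ different from the $t_i$, and $\gamma \colon E_x \to E_y$ an isomorphism. As $V \to E_x \oplus E_y$ is surjective, the family of quotients
\[ V \ \to \ E_y, \qquad v \ \mapsto \ \lambda_0 \, v(y) + \lambda_1 \gamma \, v(x), \qquad [\lambda_0 : \lambda_1] \in \PP^1 \]
is a smooth rational curve $R \subset G$ joining $f_0(y)$ to $f_0(x)$. The tautological quotient restricts to $\cO(1)^{\oplus r}$ on $R$, so the corresponding scroll is a Segre variety $\PP^1 \times \PP^{r-1}$. For $r = 2$ it is a quadric surface through two rulings of $X$, as in the degenerations of \cite{CCFM}. Up to scalar, the tangent vectors to $R$ at $f_0(y)$ and $f_0(x)$ are
\begin{equation} u \ \mapsto \ \gamma \, u(x) \qquad \hbox{and} \qquad u \ \mapsto \ \gamma^{-1} u(y) . \label{tangents} \end{equation}
Neither is tangent to $f_0$: since $\alpha_1 \ge 2$, the evaluations at $x$ and $y$ have different kernels in $H^0(E(-1))$.

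Attach $g$ such curves $R_\nu$ to $\PP^1$, at $2g$ distinct points $x_\nu$ and $y_\nu$. We obtain a nodal curve $C_0$ of genus $g$ and an unramified map $f \colon C_0 \to G$. Put
\[ \Gamma_\nu \ := \ \gamma_\nu^T B(y_\nu) \qquad \hbox{and} \qquad \Gamma'_\nu \ := \ (\gamma_\nu^{-1})^T B(x_\nu) . \]
Then $\Gamma_\nu$ can be any invertible matrix, and (\ref{prime}) holds. Define elements of $\cK^*$ by
\[ \ell_\nu(\Psi) \ = \ \langle \Gamma_\nu, \Psi(x_\nu, y_\nu) \rangle \qquad \hbox{and} \qquad \ell'_\nu(\Psi) \ = \ \langle \Gamma'_\nu, \Psi(y_\nu, x_\nu) \rangle . \]
Let $\Sigma \subseteq (\PP V^*)^m$ be the closure of the set of configurations lying on a normal scroll of genus $g$.

\begin{proposition} \label{directions}
The point $Z$ belongs to $\Sigma$. The tangent cone to $\Sigma$ at $Z$ contains the inverse image in $T$ of the span of $\ell_1, \ell'_1, \ldots, \ell_g, \ell'_g$ in $\cK^* = T/T_0$.
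\end{proposition}

\begin{proof}
Let $\cE$ be the pullback by $f$ of the tautological quotient. Evaluation at the two nodes is an isomorphism on $H^0(R_\nu, \cE)$. Hence $H^0(\cE) = V$ and $H^1(\cE) = 0$. Since $f^* T_G$ is a quotient of $V^* \otimes \cE$, we have $H^1(f^* T_G) = 0$. So the deformation space of $f$ is smooth, and its general point has smooth source and defines a normal scroll. Its tangent space is $H^0(\cN_f)$, where $\cN_f$ is the normal bundle of $f$.

Form the $m$th fibre power of the universal $\PP \cE^*$ over this deformation space. It is smooth at the point $(f, Z)$, and the natural map $\ev$ to $(\PP V^*)^m$ sends a neighbourhood of this point into $\Sigma$. Therefore $Z \in \Sigma$. Moreover, each vector in the image of $d \ev$ is the derivative of an arc in $\Sigma$, and so belongs to the tangent cone.

Let us compute this image. It contains $\bigoplus T_{z_i} X$, and modulo this subspace it is the image of $H^0(\cN_f) \to \bigoplus \cN_{X, z_i}$. By \cite[{\S} 3]{HH}, the restriction of $\cN_f$ to a component of $C_0$ is the sheaf of sections of the normal bundle of that component with at most a simple pole at each node, in the direction of the other branch. The normal bundle of $R_\nu$ is a quotient of a sum of copies of $\cO(1)$. Thus $H^1(\cN_f|_{R_\nu}(-2)) = 0$, and the restriction $H^0(\cN_f) \to H^0(\cN_f|_{\PP^1})$ is surjective. In particular, the image of $d \ev$ contains $T_0$.

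As $H^1(\cN_0) = 0$, there is a section $\phi$ of $\cN_f|_{\PP^1}$ whose only pole is at $y_\nu$, with residue $u \mapsto \gamma_\nu u(x_\nu)$. Let $\Phi$, $\Psi$ and $(v_i)$ be as in the proof of Lemma \ref{conormal}. The contraction of $\phi$ with $\Phi$ is a well defined rational differential, since $\Phi$ annihilates $df_0$. By the residue theorem, $\sum \xi_i(\phi(v_i))$ is a fixed nonzero multiple of
\[ \langle B(y_\nu), \gamma_\nu \Psi(x_\nu, y_\nu) \rangle \ = \ \ell_\nu(\Psi) . \]
In the same way, the second vector in (\ref{tangents}) yields $\ell'_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Keep $M$ fixed, and with it $Z$ and $\cK$. Consider the map
\[ (x_\nu, y_\nu, \Gamma_\nu, \lambda_\nu)_{1 \le \nu \le g} \ \longmapsto \ \sum_{\nu} \left( \ell_\nu + \lambda_\nu \ell'_\nu \right) \ \in \ \cK^* . \]
As in Terracini's lemma, the annihilator of the image of its differential at a point with all $\lambda_\nu = 0$ is the subspace of $\cK$ defined by (\ref{handle}). By hypothesis, the map is therefore dominant. By Proposition \ref{directions}, the tangent cone to $\Sigma$ at $Z$ is dense in $T$. Hence $\Sigma = (\PP V^*)^m$.
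\end{proof}

\section{Polynomials in two variables} \label{scalar}

\subsection{Separating the entries}

Next we specialise the data until each condition involves only one entry of $\Psi$. For $p = (x,y) \in \CC^2$ we write $\bar{p} = (y,x)$. Four kinds of subscheme will appear:
\begin{itemize}
\item a \textsl{simple point} $p$, of length $1$;
\item a \textsl{pair} $\{ p, \bar{p} \}$, of length $2$;
\item a \textsl{double point}, defined by the square of the ideal of $p$, of length $3$;
\item a \textsl{quartet}, the union of the double point at $p$ and the point $\bar{p}$, of length $4$.
\end{itemize}
A \textsl{general scheme} will mean a union of such pieces at general points $p_1, \ldots, p_g$. We say that a scheme \textsl{kills} a space of polynomials if no nonzero element of the space vanishes on it.

A \textsl{type} is a symbol $(ij \,|\, kl)$ with entries in $\{ 1, \ldots, r \}$ such that
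\[ (j \ne k \ \hbox{ or } \ j = k = 1) \qquad \hbox{and} \qquad (i \ne l \ \hbox{ or } \ i = l = 1) . \]
Suppose a type has been assigned to each $p_\nu$. We then define a general scheme $Y_{ij}$ for each position $ij$ of the matrix. A point of type $(ij \,|\, kl)$ contributes a double point to $Y_{ij}$ and a pair to $Y_{kl}$ if these positions differ, and a quartet to $Y_{ij}$ if they agree. It contributes a simple point in every other position.

Furthermore, for each $i \ge 2$ let $W_i$ be a set of $\alpha_i + \beta_i + 2$ general points of $\CC$. A \textsl{labelling} assigns to each $w \in W_i$ one of the positions $ii$, $1i$ and $i1$, subject to the condition that at most $\alpha_1 + \beta_1 + 2$ points in all receive a label off the diagonal.

\begin{criterion} \label{criterion}
Suppose that types and a labelling can be chosen such that
\begin{enumerate}
\item[(a)] $Y_{11}$ kills $\Lambda(\alpha_1 - 1, \beta_1 - 1)$;
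\item[(b)] for $ij \ne 11$, the union of $Y_{ij}$ and the points $(w,w)$ with $w$ labelled $ij$ kills $\Lambda(\alpha_i, \beta_j)$.
\end{enumerate}
Then $I(a,b)$ holds in genus $g$, and in every higher genus.
\end{criterion}

\begin{proof}
The hypothesis persists when points $p_\nu$ are added, so it suffices to treat genus $g$. The absence of nonzero solutions to (\ref{diag}) and (\ref{handle}) is an open condition on the data. By Theorem \ref{reduction}, it is therefore enough to verify it for some limit of regular data, where $\Gamma_\nu$ and $\Gamma'_\nu$ are taken up to scalar.

We claim that such a limit is given by any $M$ which is invertible at all the $x_\nu$ and $y_\nu$, together with matrices $\Gamma_\nu = u_\nu v_\nu^T$ and $\Gamma'_\nu = u'_\nu (v'_\nu)^T$ of rank one satisfying
\begin{equation} (u'_\nu)^T M(y_\nu) \, v_\nu \ = \ 0 \qquad \hbox{and} \qquad u_\nu^T M(x_\nu) \, v'_\nu \ = \ 0 . \label{rankone} \end{equation}
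Indeed, these equations say that $\Xi = B(y_\nu)^{-1} \Gamma'_\nu B(x_\nu)^{-1}$ satisfies $\Gamma_\nu \Xi = \Xi \Gamma_\nu = 0$. In suitable bases of source and target, we then have $\Gamma_\nu = \mathrm{diag}(1, 0, \ldots, 0)$ and $\Xi = \mathrm{diag}(0, \ldots, 0, 1)$. These are the limits, up to scalar, of $\mathrm{diag}(1, \tau, \ldots, \tau, \tau^2)$ and its inverse as $\tau \to 0$. Perturbing $M$ as well, we obtain the claim.

We now construct a family $M_\epsilon$. For $i \ge 2$, let the entry $M_{ii}$ be $F_i := \prod_{w \in W_i} (t - w)$. Each of the entries $M_{11}$, $M_{i1}$ and $M_{1i}$ is $\epsilon \prod (t - w)$, where $w$ runs respectively over all points with a label off the diagonal, over the points of $W_i$ not labelled $1i$, and over the points of $W_i$ not labelled $i1$. The other entries are zero. The degree bounds hold by the condition on the labelling, and because $\alpha_1$ and $\beta_1$ are the largest parts. With $F = \prod F_i$, the cofactors are
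\[ B_{11} = F, \quad B_{1i} = - M_{i1} \frac{F}{F_i}, \quad B_{i1} = - M_{1i} \frac{F}{F_i}, \quad B_{ii} = M_{11} \frac{F}{F_i} + O(\epsilon^2) , \]
and the remaining ones are $O(\epsilon^2)$. Thus for $w \in W_i$, the matrix $\epsilon^{-1} B(w)$ has a limit as $\epsilon \to 0$, whose only nonzero entry is in the position labelling $w$. Also, $M_\epsilon$ is invertible at the $x_\nu$ and $y_\nu$ for small $\epsilon \ne 0$.

Suppose $p_\nu$ has type $(ij \,|\, kl)$. The standard basis vectors $(u_\nu, v_\nu, u'_\nu, v'_\nu) = (e_i, e_j, e_k, e_l)$ satisfy (\ref{rankone}) for $M_0 = \mathrm{diag}(0, F_2, \ldots, F_r)$. The two equations involve separate variables, and neither is identically zero for $\epsilon = 0$. So this solution is a limit of solutions for $M_\epsilon$.

If the resulting system had a nonzero solution for all small $\epsilon \ne 0$, then by compactness there would be a nonzero limit $\Psi$ of such solutions. It would satisfy $\Psi_{11}(t,t) = 0$, and each $\Psi_{ij}$ would vanish on $Y_{ij}$ and at the points $(w,w)$ labelled $ij$. Dividing $\Psi_{11}$ by $x - y$, we see that this contradicts (a) and (b).
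\end{proof}

\subsection{Postulation of general schemes}

The next lemma is proven by degenerating the conditions to monomial ones, a method used for fat points in \cite{Dr} and \cite{DJ}. Here we must also keep track of the reflected points $\bar{p}$.

\begin{lemma} \label{postulation}
Suppose $\mu := \min(\alpha, \beta) \ge 2$. Let $Y$ be a general scheme of length $c$, of whose pieces $s$ are simple points. Set $\kappa = 2\mu - 3$ if $Y$ contains a quartet, and $\kappa = \mu - 1$ otherwise. Then the subspace of $\Lambda(\alpha, \beta)$ vanishing on $Y$ has dimension at most
\[ \max(\alpha\beta - c, \ \kappa - s, \ 0) . \]
\end{lemma}

\begin{proof}
We first show that general double points, quartets and pairs of total length at most $\alpha\beta - \kappa$ impose independent conditions.

Let $\Pi$ be a set of monomials of $\Lambda(\alpha,\beta)$, viewed as lattice points $(i,j)$. Order them by the value of $i - j$, and then by $i$. A \textsl{layer} consists of the monomials with a given value of $i - j$. Let $p = (\tau^{k+1}, \tau^{-k})$ with $k$ large, and let $\tau \to 0$. On the span of $\Pi$, evaluation at $p$ tends, up to scalar, to the coefficient of the first monomial. Evaluation at $\bar{p}$ tends to the coefficient of a monomial in the highest layer meeting $\Pi$.

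For the double point at $p$, use the operators $1$, $x \partial_x$ and $y \partial_y$. The resulting matrix has columns $\tau^{k(i-j) + i} (1, i, j)$. If $\Pi$ is not collinear, the unique dominant minor corresponds to the first two elements of $\Pi$, together with the first one not collinear with them.

Thus each piece selects a list of monomials. If these are distinct, then the subspace defined by the piece tends to the span of the other monomials of $\Pi$. By semicontinuity, we may delete the piece and the selected monomials, and continue. We start with all $\alpha\beta$ monomials, and delete first the double points, then the quartets, and then the pairs. The layers initially have sizes $1, 2, \ldots, \mu, \ldots, \mu, \ldots, 2, 1$.

A double point selects two monomials from the lowest nonempty layer and one from the next, or one from the lowest and two from the next if only one remains in the lowest. We must check that the next layer does not run out. It is intact when the layer below it becomes the lowest. To clear $h$ monomials from the lowest layer uses $h/2$ or $(h+3)/2$ from the next, according to parity, and the next has size at least $h-1$. So a shortage can occur only if the next layer has size at most $1$, or if $h = 3$ and it has size $2$. In these cases $|\Pi| \le 3$ at the moment of the shortage. But $|\Pi| \ge \kappa + 3 \ge 4$ whenever a double point remains.

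Whenever a quartet remains, $|\Pi| \ge \kappa + 4 > 2\mu$. So $\Pi$ meets at least three layers. The two lowest have not been affected by reflected points, the argument above applies to them, and $\bar{p}$ selects a monomial in a higher layer. Whenever a pair remains, $|\Pi| \ge \kappa + 2 > \mu$, so $p$ and $\bar{p}$ select monomials in different layers. This proves the independence.

Now let $Y$ be arbitrary. Inside the union of its nonsimple pieces, choose a subscheme of length $\min(c - s, \alpha\beta - \kappa)$ consisting of whole pieces and at most one shortened piece, which is a double point, a general tangent vector or a point. In characteristic zero, a general tangent vector imposes two conditions on any space of polynomials of dimension at least two. So this subscheme imposes independent conditions. Finally, each of the $s$ simple points lowers the dimension by one, until it reaches zero.
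\end{proof}

\begin{corollary} \label{maxrank}
In the situation of Lemma \ref{postulation}, the dimension is exactly $[\alpha\beta - c]_+$ in each of the following cases:
\begin{enumerate}
\item[(i)] $s \ge \kappa$;
\item[(ii)] $s \ge c/3$;
\item[(iii)] $s \ge c/4$ and $Y$ contains no quartet.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (i) is clear. For the others, $2\mu - 3 \le \mu^2/3$ and $\mu - 1 \le \mu^2/4$. Hence $\kappa - s$ is at most $(\alpha\beta - c)/3$ in case (ii), and at most $(\alpha\beta - c)/4$ in case (iii).
\end{proof}

\noindent When the dimension is $[\alpha\beta - c]_+$, we say that $Y$ has \textsl{maximal rank} on $\Lambda(\alpha,\beta)$.

\begin{remark} \label{easy}
\begin{enumerate}
\item[(a)] By Hermite interpolation, a general scheme with $g$ pieces, of which $k$ are nonsimple, kills $\Lambda(\alpha, 1)$ and $\Lambda(1, \alpha)$ if $g + k \ge \alpha$.
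\item[(b)] Suppose $Y$ kills $\Lambda(\alpha - 1, \beta - 1)$, and the subspace of $\Lambda(\alpha,\beta)$ vanishing on $Y$ has dimension $h$. This subspace restricts injectively to the line $x = y$. So $Y$ together with $h$ general points of that line kills $\Lambda(\alpha,\beta)$.
\end{enumerate}
\end{remark}

\section{Scrolls through general points} \label{main}

\subsection{Ruled surfaces}

\begin{theorem}[Interpolation for normal ruled surfaces] \label{surfaces}
Let $g \ge 1$ and $n \ge 4$. There exists a linearly normal nonspecial ruled surface of genus $g$ and degree $n + 2g - 2$ through $m$ general points of $\PP^{n-1}$ if and only if
\[ m(n-3) \ \le \ n^2 + 7(g-1) . \]
\end{theorem}

\begin{proof}
Necessity is the count of parameters. For sufficiency we must prove $I(a,b)$ when $r = 2$ and $ab \le 7g + 2$; fewer than $n+3$ points are covered by $I(a,0)$. By Propositions \ref{symmetry} and \ref{small}, we may assume $a \ge b \ge 2$. We may also assume $a \ge 3$, as $I(3,3)$ implies $I(2,2)$. We will use Criterion \ref{criterion}, so we may take $g$ minimal. Then
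\[ \sigma \ := \ 7g + 2 - ab \quad \hbox{satisfies} \quad 0 \le \sigma \le 6 . \]
Write $a^- = \lfloor a/2 \rfloor$ and $a^+ = \lceil a/2 \rceil$, and similarly for $b$. Thus $(\alpha_1, \alpha_2) = (a^- + 1, a^+)$ and $(\beta_1, \beta_2) = (b^- + 1, b^+)$. Put $e := a^- b^- - g$.

Let $c_{ij}$ be the length of $Y_{ij}$, and $h_{ij}$ the dimension of the subspace of $\Lambda(\alpha_i, \beta_j)$ vanishing on it. For $r = 2$, the condition on labellings is automatic. So by Remark \ref{easy} (b), it suffices to choose the types such that
\begin{enumerate}
\item[(A)] $Y_{ij}$ kills $\Lambda(\alpha_i - 1, \beta_j - 1)$ for all four positions $ij$;
\item[(B)] $h_{12} + h_{21} + h_{22} \le a^+ + b^+ + 2$.
\end{enumerate}

\medskip
\noindent \textbf{The case $b = 2$.} Here $g \le a^- \le 2g$, so $0 \le e \le g$. Take $e$ points of type $(21 \,|\, 11)$ and $g - e$ of type $(21 \,|\, 21)$. Then (A) follows from Remark \ref{easy} (a). We have $h_{12} + h_{22} = a + 1 - 2g$ and $c_{21} = 5g - a^-$. By Lemma \ref{postulation},
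\[ h_{12} + h_{21} + h_{22} \ \le \ \max(2a + 1 + a^+ - 7g, \ a + 2 - 2g) \ \le \ a^+ + 3 , \]
which is (B).

\medskip
\noindent \textbf{The types for $b \ge 3$.} The inequality $(3a - 7)(3b - 7) \ge 4$ gives $7(a-1)(b-1)/4 \ge ab - 2$, whence $e \ge 0$. Also $e \le ab/4 - g \le (3g+2)/4$. This implies $e \le 2 \lfloor g/2 \rfloor$ if $g \ge 2$; and if $g = 1$ then $a = b = 3$ and $e = 0$. Set
\[ k \ = \ \min(e, \lfloor g/2 \rfloor), \qquad q \ = \ \lfloor (g-k)/2 \rfloor, \qquad q' \ = \ \lceil (g-k)/2 \rceil . \]
We take $e - k$, $2k - e$, $q$ and $q'$ points of the types $(11 \,|\, 22)$, $(22 \,|\, 11)$, $(12 \,|\, 12)$ and $(21 \,|\, 21)$ respectively. Then
\[ c_{11} = a^- b^-, \qquad c_{12} = g + 3q, \qquad c_{21} = g + 3q', \qquad c_{22} = 2g + 3k - a^- b^- . \]
The schemes $Y_{11}$ and $Y_{22}$ contain no quartet, have at least $g/2$ simple points, and have length at most $2g$. By Corollary \ref{maxrank} (iii), they have maximal rank on every $\Lambda(\alpha,\beta)$ with $\alpha, \beta \ge 2$. Hence (A) holds for $Y_{11}$ if $b \ge 4$. If $b = 3$, then
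\begin{equation} e \ \le \ (g+2)/6 . \label{three} \end{equation}
So $k = e$, and (A) holds for $Y_{11}$ by Remark \ref{easy} (a).

\medskip
\noindent \textbf{The case $b \ge 3$ and $a \ge 8$.} Here $g \ge 4$. We proceed in three steps.

Firstly, $Y_{12}$ and $Y_{21}$ have maximal rank on $\Lambda(\alpha,\beta)$ whenever $2 \le \min(\alpha,\beta) \le b^- + 1$. Each has at least $g - q'$ simple points. If $k = e$, then $g - q' = \lfloor a^- b^- / 2 \rfloor \ge 2b^-$, and Corollary \ref{maxrank} (i) applies. If $k = \lfloor g/2 \rfloor$ and $g \ne 5$, then $q' = \lceil g/4 \rceil \le g/3$, and (ii) applies. If $k = 2$ and $g = 5$, then $b \le 4$ and $g - q' = 3$, and (i) applies again.

Secondly, we check (A). Using $q \ge (g-2)/4$ and $q' \ge g/4$, we find
\begin{align*}
c_{12} \ &\ge \ (ab - 8)/4 \ \ge \ a(b-1)/4 \ \ge \ (\alpha_1 - 1)(\beta_2 - 1) , \\
c_{21} \ &\ge \ (ab - 2)/4 \ \ge \ (a-1)b/4 \ \ge \ (\alpha_2 - 1)(\beta_1 - 1) .
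\end{align*}
If $k = e$ then $c_{22} \ge a^- b^-$, and otherwise $c_{22} \ge (7g-3)/2 - ab/4 \ge (ab - 10)/4$. In both cases $c_{22} \ge (a-1)(b-1)/4 \ge (\alpha_2 - 1)(\beta_2 - 1)$. So (A) follows from maximal rank, except where $\beta_j - 1 = 1$. This happens only for $b \le 4$, and there we use Remark \ref{easy} (a). If $b = 4$, then $g \ge a^-$. If $b = 3$, then $g + e = a^-$, and by (\ref{three}) each $Y_{ij}$ has at least $e$ nonsimple pieces.

Thirdly, we check (B). Set $d_{ij} = c_{ij} - \alpha_i \beta_j$. Since the four $c_{ij}$ have sum $7g$, we have
\[ - d_{12} - d_{21} - d_{22} \ = \ a^+ + b^+ + 2 - \sigma . \]
By maximal rank, $h_{ij} = -d_{ij} + [d_{ij}]_+$. So we must show that
\begin{equation} [d_{12}]_+ + [d_{21}]_+ + [d_{22}]_+ \ \le \ \sigma . \label{waste} \end{equation}
From $a^- b^- + a^+ b^+ \ge ab/2$ we obtain
\begin{equation} d_{22} \ \le \ (\sigma - 2)/2 - 3(g/2 - k) . \label{dtwo} \end{equation}
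If $k = \lfloor g/2 \rfloor$, then $c_{12} \le (ab + 1 + \sigma)/4$ and $c_{21} \le (ab + 7 + \sigma)/4$. On the other hand, $\alpha_1 \beta_2 \ge (a+1)b/4$ and $\alpha_2 \beta_1 \ge a(b+1)/4$. So $d_{12}$ and $d_{21}$ are at most $\sigma/4$, and $d_{22} \le \sigma/2$. This gives (\ref{waste}).

If instead $k = e \le g/2 - 1$, then $d_{22} < 0$ by (\ref{dtwo}). Both $\alpha_1 \beta_2$ and $\alpha_2 \beta_1$ are at least $a^+ b^+$, and
\[ c_{12} + c_{21} - 2 a^+ b^+ \ \le \ (5g - 3e) - (ab - 2g - 2e) \ \le \ \sigma - 2 . \]
As $c_{12} \le c_{21} \le c_{12} + 3$, the integer $[d_{12}]_+ + [d_{21}]_+$ is at most $\max(\sigma - 2, (\sigma+1)/2)$. Again (\ref{waste}) follows.

\medskip
\noindent \textbf{The case $3 \le b \le a \le 7$.} Every such $(a,b)$ is bounded above, in both entries, by a pair in the following table having the same minimal $g$. By Proposition \ref{symmetry}, it suffices to treat these pairs. The triples refer to the positions $12$, $21$ and $22$.
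\[ \begin{array}{c|c|c|c|c|c|c}
(a,b) & g & k & c_{ij} & \alpha_i \beta_j & h_{ij} \le & a^+ + b^+ + 2 \\ \hline
(3,3) & 1 & 0 & 1,\ 4,\ 1 & 4,\ 4,\ 4 & 3,\ 0,\ 3 & 6 \\
(4,4) & 2 & 1 & 2,\ 5,\ 3 & 6,\ 6,\ 4 & 4,\ 1,\ 1 & 6 \\
(5,3) & 2 & 0 & 5,\ 5,\ 2 & 6,\ 6,\ 6 & 1,\ 1,\ 4 & 7 \\
(5,4) & 3 & 1 & 6,\ 6,\ 5 & 6,\ 9,\ 6 & 0,\ 3,\ 1 & 7 \\
(7,3) & 3 & 0 & 6,\ 9,\ 3 & 8,\ 8,\ 8 & 2,\ 0,\ 5 & 8 \\
(6,5) & 4 & 2 & 7,\ 7,\ 8 & 12,\ 9,\ 9 & 5,\ 2,\ 1 & 8 \\
(7,4) & 4 & 2 & 7,\ 7,\ 8 & 8,\ 12,\ 8 & 1,\ 5,\ 0 & 8 \\
(6,6) & 5 & 2 & 8,\ 11,\ 7 & 12,\ 12,\ 9 & 4,\ 1,\ 2 & 8 \\
(7,5) & 5 & 1 & 11,\ 11,\ 7 & 12,\ 12,\ 12 & 1,\ 1,\ 5 & 9 \\
(7,6) & 6 & 3 & 9,\ 12,\ 12 & 12,\ 16,\ 12 & 3,\ 4,\ 0 & 9 \\
(7,7) & 7 & 2 & 13,\ 16,\ 11 & 16,\ 16,\ 16 & 3,\ 1,\ 5 & 10
\end{array} \]
The bounds on $h_{ij}$ are those of Lemma \ref{postulation}, where the numbers of simple points are $g - q$, $g - q'$ and $g - k$. The one exception is $h_{21} = 0$ in the first row. There, the only element of $\Lambda(2,2)$ singular at $p_1$ is $(x - x_1)(y - y_1)$ up to scalar, and this does not vanish at $\bar{p}_1$. Thus (B) holds in each row. As for (A), when $b \le 4$ and $\min(\alpha_i, \beta_j) = 2$, the $g$ points $p_\nu$ alone suffice. In all other cases $c_{ij} \ge (\alpha_i - 1)(\beta_j - 1)$, and Corollary \ref{maxrank} (i) applies. This completes the proof.
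\end{proof}

\begin{remark}
As $\cM$ is irreducible, the surface through general points may be taken to be a general member of $\cM$. In particular it is smooth if $n \ge 6$, or if $g = 1$ and $n = 5$, and it is then a general point of the component of the Hilbert scheme described in \cite{CCFM}. For curves, the analogue of Theorem \ref{surfaces} fails in genus two in $\PP^3$ and $\PP^5$; see \cite{ALY}.
\end{remark}

\subsection{Scrolls of higher dimension}

For $r \ge 3$ more types are available, and the conditions can be distributed among the entries of $\Psi$ with almost no waste.

\begin{theorem} \label{higher}
Let $r \ge 3$ and $g \ge 1$. Put $a = n - r - 1$ and $b = m - n - r - 1$, and assume $a, b \ge 0$. Suppose that $\min(a,b) \le 1$ or $\min(a,b) \ge 8r^3$. Then there exists a normal scroll of dimension $r$ and genus $g$ through $m$ general points of $\PP^{n-1}$ if and only if
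\[ m(n - r - 1) \ \le \ n^2 + (r^2+3)(g-1) . \]
\end{theorem}

\begin{proof}
By Proposition \ref{small} we may assume $a, b \ge 8r^3$. We verify Criterion \ref{criterion} for the least $g$ satisfying (\ref{expected}). Then $|ab - (r^2+3) g| \le r^2$ and $g \ge 47 r^4$.

In each $W_i$, label three points by $1i$ and the other $\alpha_i + \beta_i - 1$ by $ii$. This is allowed, since $3(r-1) \le \alpha_1 + \beta_1 + 2$. An element of $\Lambda(\alpha_i, \beta_i)$ vanishing at the points labelled $ii$ is divisible by $x - y$. Define
\[ N_{ii} = (\alpha_i - 1)(\beta_i - 1), \qquad N_{1j} = \alpha_1 \beta_j - 3 \ \hbox{ for } j \ge 2, \]
and $N_{ij} = \alpha_i \beta_j$ in the other positions. Set $e_{ij} = N_{ij} - g$. As $\sum N_{ij} = ab - 2r + 2$, we have $\sum e_{ij} \le 3g$.

Each $N_{ij}$ lies between $(a - 2r)(b - 2r)/r^2$ and $(a+r)(b+r)/r^2$, and so differs from $ab/r^2$ by at most $ab/(2r^4)$. Hence $|e_{ij} - 3g/r^2| \le 2g/(3r^2) + 2$, and it follows that
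\begin{equation} 2g/r^2 + 8r + 2 \ \le \ e_{ij} \ \le \ 4g/r^2 - 2 . \label{excess} \end{equation}

We begin with $g$ simple points in every position. Assigning the type $(ij \,|\, kl)$ to a point adds $2$ to the length in position $ij$, and $1$ in position $kl$. For each $i$, let $kl$ be the position $(i+1, i+2)$, with indices modulo $r$. Use $\lfloor e_{ii}/2 \rfloor$ points of type $(ii \,|\, kl)$, and one of type $(kl \,|\, ii)$ if $e_{ii}$ is odd. Then each diagonal position has gained exactly $e_{ii}$, and every other position has gained at most $2g/r^2 + 2$.

Call two positions off the diagonal \textsl{adjacent} if they share a row or a column. If $ij$ and $kl$ are adjacent, then $(ij \,|\, kl)$ is a type. For $r \ge 3$ the adjacency graph is connected. We may therefore order these positions so that each, except the last, is adjacent to a later one.

We treat the positions in this order. Suppose $kl$ is not the last, and still needs to gain $3q + \rho$ with $0 \le \rho \le 2$. Use $q$ points of type $(kl \,|\, kl)$ and $\rho$ of type $(ij \,|\, kl)$, where $ij$ is adjacent and later. A position gains at most $8r$ from its earlier neighbours, so by (\ref{excess}) its need is never negative. The last position is completed with quartets, overshooting by at most $2$. The total gain is at most $3g + 2$, and so at most $g$ points have been used. Any others are given an arbitrary type, and we retain only the simple points they define.

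In each position we now have a general scheme of length $c \ge N_{ij}$. By (\ref{excess}), it has at least $g/2$ simple points and $c \le 3g/2$. Corollary \ref{maxrank} (ii) applies, and together with Remark \ref{easy} (b) for the positions $1j$, it gives the hypotheses of Criterion \ref{criterion}.
\end{proof}

\begin{corollary}
Let $r \ge 3$ and $a = n - r - 1 \ge 1$. Let $m_0 = \lfloor \delta/a \rfloor$ be the expected number of general points on a normal scroll of dimension $r$ and genus $g$ in $\PP^{n-1}$, and put $D = (r^2+3) g + 2r - 2$.
\begin{enumerate}
\item[(a)] The number $m_0$ is attained if $a = 1$, if $8r^3 \le a \le D/(8r^3)$, or if $a > D/2$.
\item[(b)] If $a \ge 8r^3$, such a scroll passes through more than $m_0 - 8r^3$ general points.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $m_0$ corresponds to $b = \lfloor D/a \rfloor$, so (a) follows from Theorem \ref{higher}. For (b), use the theorem if $b \ge 8r^3$, and $I(a,0)$ otherwise.
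\end{proof}

\begin{remark} \label{open}
For $r \ge 3$, the range $2 \le \min(a,b) < 8r^3$ is not settled here. The constant $8$ has not been optimised. We have also not treated scrolls which are not linearly normal, or the stronger form of interpolation in \cite{La}, where the scroll must in addition meet a general linear space.
\end{remark}

\end{document}
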